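\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lp}{\mathbb{L}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathrm{x}}
\newcommand{\Ht}{\mathsf{H}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\Height}{\mathsf{Height}}

\title{Uniform attachment with freezing:\\ the height from a single martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How tall is a random recursive tree whose vertices may freeze? Bellin, Blanc-Renaudie, Kammerer and Kortchemski found the order of the height in general, and its exact first-order asymptotics when the number of active vertices grows linearly. We give a short, self-contained proof of both theorems, based on one real-valued martingale started at three different times.
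\end{abstract}

\section{Introduction}

A random recursive tree grows by joining each newcomer to a uniformly chosen older vertex. Devroye \cite{Dev87} and Pittel \cite{Pit94} used branching processes to show that its height after $n$ steps is asymptotic to $e\ln n$; a second moment proof appears in \cite{DFF12}. Motivated in part by epidemics, Bellin, Blanc-Renaudie, Kammerer and Kortchemski \cite{BBKK} considered a version in which vertices may freeze, after which they receive no more children. The purpose of this note is to give a simpler proof of their main results, which concern the height.

\paragraph{The model.}
For each $n\ge1$, fix a deterministic sequence $\X^n_1,\dots,\X^n_n\in\{-1,+1\}$ such that
\[
S^n_k:=1+\X^n_1+\dots+\X^n_k\ \ge 1\qquad(0\le k\le n).
\]
Initially there is only a root, which is active. At step $k$ one picks an active vertex uniformly at random. It receives a new active child if $\X^n_k=+1$, and it is frozen (that is, it ceases to be active) if $\X^n_k=-1$. Thus $S^n_k$ vertices are active after step $k$. Let $\T_n$ be the tree after step $n$, let $d^n$ be its graph distance, let $\Ht(v)$ be the distance from $v$ to the root, and put $\Height(\T_n)=\max_v\Ht(v)$.

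\paragraph{The height theorems.}
The natural scale for heights is
\[
\h^+_n=\sum_{i=1}^n\frac{\1_{\{\X^n_i=1\}}}{S^n_i}.
\]
The first result holds for arbitrary sequences. All limits are as $n\to\infty$ unless stated otherwise.

\begin{theorem}[{\cite[Theorem 3]{BBKK}}]\label{thm:general}
Let $U^n$ be a uniform active vertex of $\T_n$.
\begin{enumerate}
\item[(I)] $\Ht(U^n)/\h^+_n\to1$ in $\Lp^p$ for every $p\ge1$.
\item[(II)] $\P\big(1-\e\le\Height(\T_n)/\h^+_n\le e+\e\big)\to1$ for every $\e\in(0,1)$.
\item[(III)] If $\ln n=o(\h^+_n)$, then $\Height(\T_n)/\h^+_n\to1$ in $\Lp^p$ for every $p\ge1$.
\end{enumerate}
\end{theorem}

The second and harder result identifies the constant in the linear regime.

\begin{theorem}[{\cite[Theorem 4]{BBKK}}]\label{thm:linear}
Let $c\in(0,1]$ and $\gamma=\frac{c+1}{2c}$. Suppose that, for some positive numbers $A_n\to\infty$ with $A_n=o(\ln n)$,
\begin{equation}\label{eq:hyp}
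\lim_{\e\to0}\limsup_{n\to\infty}\max_{A_n\le i\le\e n}\Big|\frac{S^n_i}{i}-c\Big|=0,
\qquad
\liminf_{n\to\infty}\min_{\e n\le i\le n}\frac{S^n_i}{n}>0\quad\text{for all }\e\in(0,1).
\end{equation}
\begin{enumerate}
\item[(I)] $\h^+_n/\ln n\to\gamma$.
\item[(II)] If $V^n_1,V^n_2$ are drawn independently and uniformly among all vertices of $\T_n$, then $\Ht(V^n_1)/\ln n\to\gamma$ and $d^n(V^n_1,V^n_2)/\ln n\to2\gamma$ in $\Lp^p$ for every $p\ge1$.
\item[(III)] Let $f(c)$ be the solution in $(1,\infty)$ of $f(\ln f-1)=\frac{c-1}{c+1}$. Then $\Height(\T_n)/\ln n\to\gamma f(c)$ in probability, and indeed in $\Lp^p$ for every $p\ge1$.
\end{enumerate}
\end{theorem}

The difficult point is the lower bound in Theorem \ref{thm:linear} (III). In \cite{BBKK} the tree is first rebuilt backwards in time by a growth-coalescent process. The bound is then obtained by chaining over geometric time scales, with the help of a Poisson approximation, two second moment computations and a concentration inequality for P\'olya urns.

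Here these steps are replaced by one inequality, Proposition \ref{prop:lower}. We count only the edges created after time $m\approx n^\delta$, and give weight $z^\ell$ to a vertex having $\ell$ such edges on its path to the root. The total weight of the active vertices, divided by its mean, is a martingale that equals $1$ at time $m$. For $1<z<f(c)$ its increments are so small that it is still close to $1$ at time $n$. Low vertices carry a negligible share of the mean, so some vertex must be high.

\paragraph{Earlier work.}
Martingales of this kind are well known. For branching random walks they are a classical way to locate the extreme particles, and their estimation through a moment of order slightly above $1$ goes back at least to Biggins \cite{Big92}. S\'enizergues \cite{Sen21} used them to obtain the profile of weighted recursive trees, and from it their height. The closest work is that of Kammerer, Kortchemski and S\'enizergues \cite{KKS}, who introduced these martingales for trees with freezing in order to treat the random sequence generated by an SIR epidemic. They reach the height through sharp estimates on the profile, which involve complex parameters, couplings between different values of $n$, and Fourier inversion. In another direction, \cite{BBCKK} compares an arbitrary tree with freezing to a random recursive tree. This gives the lower bound $(e-o(1))\ln n$, which matches Theorem \ref{thm:linear} (III) only for $c=1$.

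Our simplification of the martingale approach comes from the late start. Since the martingale then tends to the constant $1$, there is no random limit to construct or to prove nonzero, and it is harmless that the sequence changes with $n$. A comparison of two real parameters takes the place of the profile. The late start is akin to a device of Pain and S\'enizergues \cite{PS22}, who transfer the weight of the first vertices to the root before a second moment computation. The law of the height of one vertex and the union bound for the maximum are as in \cite{BBKK}; we derive them again in a few lines. No result from any of these papers is used in the proofs.

\paragraph{Plan of the paper.}
Section \ref{sec:mart} introduces the martingale. Section \ref{sec:height} gives bounds valid for all sequences and proves Theorem \ref{thm:general}. Section \ref{sec:linear} proves Theorem \ref{thm:linear}, and Section \ref{sec:persp} contains some closing remarks.

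\section{A martingale for trees with freezing}\label{sec:mart}

We drop the superscript $n$ and use the notation of Table \ref{tab}. Vertices are named after the step that creates them, so the vertex set is deterministic.

\begin{table}[htbp]
\centering
\caption{Notation, for a fixed value of $n$.}\label{tab}
\medskip
\begin{tabular}{ll}
\toprule
$\T_k$, $\A_k$ & the tree after step $k$, and the set of its $S_k$ active vertices\\
$U_k$ & the uniform element of $\A_{k-1}$ picked at step $k$; also $U_{n+1}=U^n$\\
$w_k$ & the child of $U_k$ created at step $k$, if $\X_k=1$; the root is $w_0$\\
$\Ht_m(v)$ & the number of edges between $w_0$ and $v$ created after step $m$; so $\Ht_0=\Ht$\\
$h_k$ & $\sum_{i=1}^k \1_{\{\X_i=1\}}/S_i$; so $h_n=\h^+_n$\\
\bottomrule
\end{tabular}
\end{table}

Fix an integer $0\le m\le n$ and a real number $z\ge1$. Give each vertex $v$ of $\T_m$ an initial weight $\phi(v)\in\{-1,+1\}$, independently of the growth of the tree. Give each later vertex $z$ times the weight of its parent. For $m\le k\le n$, let $\G_k$ be the $\sigma$-field generated by the initial weights and the first $k$ steps, and set
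\[
P_{m,k}(z)=\prod_{i=m+1}^k\Big(1+(z-1)\frac{\1_{\{\X_i=1\}}}{S_i}\Big),
\qquad
M_k=\frac{1}{S_kP_{m,k}(z)}\sum_{v\in\A_k}\phi(v).
\]

\begin{lemma}\label{lem:mart}
The process $(M_k)_{m\le k\le n}$ is a martingale. Its increments have the form
\[
M_k-M_{k-1}=\xi_k-\E[\xi_k\mid\G_{k-1}],
\qquad\text{where $\xi_k$ is $\G_k$-measurable and}\quad
|\xi_k|\le\frac{z\,|\phi(U_k)|}{S_kP_{m,k}(z)}.
\]
\end{lemma}

\begin{proof}
Step $k$ adds $b_k\phi(U_k)$ to the total active weight, where $b_k=z$ if $\X_k=1$ and $b_k=-1$ otherwise. As $U_k$ is uniform on $\A_{k-1}$, in conditional expectation the total is multiplied by
\[
1+\frac{b_k}{S_{k-1}}=\frac{S_k+(z-1)\1_{\{\X_k=1\}}}{S_{k-1}}=\frac{S_kP_{m,k}(z)}{S_{k-1}P_{m,k-1}(z)}.
\]
Hence $M$ is a martingale. Take $\xi_k=b_k\phi(U_k)/(S_kP_{m,k}(z))$. Then $M_k-\xi_k$ is $\G_{k-1}$-measurable, so it equals its conditional expectation $M_{k-1}-\E[\xi_k\mid\G_{k-1}]$.
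\end{proof}

When all the initial weights are $1$, we have $\phi=z^{\Ht_m}$ and $M_m=1$. The identity $\E[M_k]=1$ then reads
\begin{equation}\label{eq:pgf}
\E\big[z^{\Ht_m(U_{k+1})}\big]=P_{m,k}(z)\qquad(m\le k\le n,\ z\ge1).
\end{equation}
Both sides are polynomials in $z$. Taking $m=0$, we see that $\Ht(U_{k+1})$ is distributed as a sum of independent Bernoulli variables with parameters $\1_{\{\X_i=1\}}/S_i$, $1\le i\le k$. In particular,
\begin{equation}\label{eq:meanvar}
\E[\Ht(U_{k+1})]=h_k,\qquad \operatorname{Var}(\Ht(U_{k+1}))\le h_k.
\end{equation}

\section{The height for arbitrary sequences}\label{sec:height}

\subsection{Non-asymptotic bounds on the height}

Put $g(z)=z\ln z-z+1$. This function increases strictly from $0$ to $\infty$ on $[1,\infty)$, and $g(e)=1$.

We start with the upper bound. Let $z\ge1$. Since $\Ht(w_k)=\Ht(U_k)+1$, \eqref{eq:pgf} gives $\E[z^{\Ht(w_k)}]\le ze^{(z-1)h_n}$, and this also holds for the root. Summing over the at most $n+1$ vertices, and then applying Markov's inequality, we get
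\begin{equation}\label{eq:upper}
\E\big[z^{\Height(\T_n)}\big]\le z(n+1)e^{(z-1)h_n},
\qquad
\P\big(\Height(\T_n)\ge zh_n\big)\le z(n+1)e^{-g(z)h_n}.
\end{equation}
The following lower bound is the main step of the paper.

\begin{proposition}\label{prop:lower}
For $0\le m\le n$, $1\le y\le z$, $1\le q\le2$ and $t\ge0$,
\[
\P\big(\Height(\T_n)\le t\big)\le\sqrt\Sigma+2\Sigma+\Big(\frac zy\Big)^{t}\frac{P_{m,n}(y)}{P_{m,n}(z)},
\qquad\text{where}\quad
\Sigma=\sum_{k=m+1}^n\frac{z^q\,P_{m,k}(z^q)}{S_k^q\,P_{m,k}(z)^q}.
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:mart} with $\phi=z^{\Ht_m}$, and let $B=\{\Height(\T_n)\le t\}$. Clearly
\[
\P(B)\le\E|M_n-1|+\E[M_n\1_B].
\]
On $B$, every vertex satisfies $z^{\Ht_m(v)}\le(z/y)^ty^{\Ht_m(v)}$. Averaging over $\A_n$ and using \eqref{eq:pgf} at $y$ gives $\E[M_n\1_B]\le(z/y)^tP_{m,n}(y)/P_{m,n}(z)$.

Next, \eqref{eq:pgf} at $z^q$ gives $\E[\phi(U_k)^q]=P_{m,k-1}(z^q)\le P_{m,k}(z^q)$, so that $\sum_k\E|\xi_k|^q\le\Sigma$. Write $\xi_k=\xi_k'+\xi_k''$ with $\xi'_k=\xi_k\1_{\{|\xi_k|\le1\}}$. Then
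\[
M_n-1=\sum_{k=m+1}^n\big(\xi'_k-\E[\xi'_k\mid\G_{k-1}]\big)+\sum_{k=m+1}^n\big(\xi''_k-\E[\xi''_k\mid\G_{k-1}]\big).
\]
The terms of the first sum are orthogonal and $(\xi'_k)^2\le|\xi_k|^q$, so this sum has $\Lp^2$ norm at most $\sqrt\Sigma$. Since $|\xi''_k|\le|\xi_k|^q$, the second sum has $\Lp^1$ norm at most $2\Sigma$. Thus $\E|M_n-1|\le\sqrt\Sigma+2\Sigma$.
\end{proof}

The truncation above is the usual one from the weak law of large numbers. It stands in for the inequality of von Bahr and Esseen \cite{vBE65}.

\subsection{Proof of Theorem \ref{thm:general}}

At least $n/2$ of the steps are attachments, and at most $j+1$ vertices are active just after the $j$-th of them. Hence $h_n\ge\sum_{j=1}^{\lceil n/2\rceil}1/(j+1)\ge\ln(n/4)$. Once $h_n\ge1$, Jensen's inequality and the first bound of \eqref{eq:upper} with $z=e$ yield
\begin{equation}\label{eq:ui}
\E\big[e^{\Height(\T_n)/h_n}\big]\le\big(e(n+1)\big)^{1/h_n}e^{e-1}=O(1).
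\end{equation}
All distances in $\T_n$ are at most $2\,\Height(\T_n)$. So, for any distance divided by $h_n$, convergence in probability implies convergence in every $\Lp^p$.

Assertion (I) now follows from \eqref{eq:meanvar} and Chebyshev's inequality, and it implies the lower bounds in (II) and (III). The upper bounds follow from the second bound of \eqref{eq:upper}. For (II), take $z=e+\e$ and use $g(z)>1$ and $h_n\ge\ln(n/4)$. For (III), take $z=1+\e$ and use $g(z)>0$ and $\ln n=o(h_n)$.\qed

\section{The linear regime}\label{sec:linear}

In this section we assume \eqref{eq:hyp} and prove the three parts of Theorem \ref{thm:linear} in turn. Once (I) is known, \eqref{eq:ui} reduces (II) and (III) to convergence in probability.

Choose $\e$ for which the upper limit in \eqref{eq:hyp} is less than $c/2$, and use the second condition for $i\ge\e n$. This provides $c_0>0$ such that, for large $n$,
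\begin{equation}\label{eq:c0}
S_i\ge c_0\,i\qquad(A_n\le i\le n).
\end{equation}

\subsection{Asymptotics of \texorpdfstring{$\h^+_n$}{h}}

The case $k=n$ of the next lemma contains Theorem \ref{thm:linear} (I).

\begin{lemma}\label{lem:det}
Fix $z\ge1$. Uniformly in $1\le m\le k\le n$,
\[
h_k=\gamma\ln k+o(\ln n)\qquad\text{and}\qquad P_{m,k}(z)=(k/m)^{\gamma(z-1)}\,n^{o(1)}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:c0} and the trivial bounds $1\le S_i\le2i$, we have $\ln S_k=\ln k+o(\ln n)$ uniformly in $k$, and $R:=\sum_{i=1}^nS_i^{-2}\le A_n+O(1)=o(\ln n)$. Cutting the sum at $A_n$ and at $\e n$, we also find
\[
\sum_{i=1}^n\Big|\frac1{S_i}-\frac1{ci}\Big|\le O(A_n)+\frac{1+\ln n}{c\,c_0}\max_{A_n\le i\le\e n}\Big|\frac{S_i}i-c\Big|+O_\e(1).
\]
As $\e$ is arbitrary, the left-hand side is $o(\ln n)$ by \eqref{eq:hyp}. Since $\X_i/S_i\in[-1,1/2]$, we have $\ln(S_i/S_{i-1})=-\ln(1-\X_i/S_i)=\X_i/S_i+O(S_i^{-2})$. Therefore
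\[
2h_k=\sum_{i=1}^k\frac{1+\X_i}{S_i}=\sum_{i=1}^k\frac1{S_i}+\ln S_k+O(R)=\Big(\frac1c+1\Big)\ln k+o(\ln n).
\]
The second estimate follows, because $\ln P_{m,k}(z)=(z-1)(h_k-h_m)+O(R)$.
\end{proof}

\subsection{Typical distances}

We use Lemma \ref{lem:mart} with random signs as initial weights. Marking the pieces of a recursive tree by independent signs is an idea familiar from the elephant random walk \cite{Kur16}.

\begin{proof}[Proof of Theorem \ref{thm:linear} (II)]
The vertex set is deterministic and has at least $n/2$ elements. So the indices of $V^n_1$ and $V^n_2$ are independent of the tree, and with probability tending to $1$ they are distinct and larger than $n/\ln n$. It is thus enough to treat two fixed vertices $w_i,w_j$, uniformly in $n/\ln n<i<j\le n$.

By \eqref{eq:meanvar}, Lemma \ref{lem:det} and Chebyshev's inequality, both $\Ht(w_i)/\ln n$ and $\Ht(w_j)/\ln n$ tend to $\gamma$ in probability. It remains to show that the last common ancestor of $w_i$ and $w_j$ has height $o(\ln n)$ in probability. Let $m=\lceil A_n\rceil$, which is less than $i$ for large $n$, and let $\pi(v)$ be the last vertex of $\T_m$ on the path from the root to $v$. If $\pi(w_i)\ne\pi(w_j)$, the last common ancestor lies in $\T_m$, so its height is at most $m=o(\ln n)$.

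Apply Lemma \ref{lem:mart} with $z=1$ and with independent fair signs on $\T_m$, so that $\phi(v)=\phi(\pi(v))$. Since $\phi(w_j)=\phi(U_j)$, we have $\E[\phi(w_j)\mid\G_i]=\E[M_{j-1}\mid\G_i]=M_i$. Hence
\[
\P\big(\pi(w_i)=\pi(w_j)\big)=\E[\phi(w_i)\phi(w_j)]=\E[\phi(w_i)M_i]\le\E[M_i^2]^{1/2}.
\]
By orthogonality of the increments and \eqref{eq:c0},
\[
\E[M_i^2]\le\frac1{S_m}+\sum_{k=m+1}^n\frac1{S_k^{2}}=O(1/m)\to0.\qedhere
\]
\end{proof}

\subsection{Convergence of the height}

\begin{proof}[Proof of Theorem \ref{thm:linear} (III)]
The equation defining $f(c)$ says that $\gamma g(f(c))=1$. If $z>f(c)$, then \eqref{eq:upper} and (I) give
\[
\P\big(\Height(\T_n)\ge zh_n\big)\le n^{1-\gamma g(z)+o(1)}\to0,
\]
which proves the upper bound.

For the lower bound, fix $1<y<z<f(c)$ and $\delta\in(0,1)$. The function $q\mapsto\gamma\big(z^q-1-q(z-1)\big)$ vanishes at $q=1$, where its derivative is $\gamma g(z)<1$. We may therefore fix $q\in(1,2]$ such that
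\[
\theta:=\gamma\big(z^q-1-q(z-1)\big)<q-1.
\]
Apply Proposition \ref{prop:lower} with $m=\lceil n^\delta\rceil$ and $t=\gamma y\ln(n/m)$. By \eqref{eq:c0} and Lemma \ref{lem:det},
\[
\Sigma\le n^{o(1)}\sum_{k>m}k^{-q}(k/m)^{\theta}\le n^{o(1)}\,m^{1-q}\to0.
\]
By the same lemma and the inequality $y\ln(z/y)<z-y$,
\[
\Big(\frac zy\Big)^{t}\frac{P_{m,n}(y)}{P_{m,n}(z)}=(n/m)^{\gamma\,(y\ln(z/y)-(z-y))}\,n^{o(1)}\to0.
\]
So $\Height(\T_n)>t$ with probability tending to $1$. Since $t\sim(1-\delta)\gamma y\ln n$, we conclude by taking $y$ close to $f(c)$ and $\delta$ close to $0$.
\end{proof}

\section{Extensions and perspectives}\label{sec:persp}

\begin{enumerate}
\item[(1)] All the error probabilities in the last proof decay like a power of $n$. Suppose that the sequence does not depend on $n$, so that the trees are nested. The Borel--Cantelli lemma along $n=2^j$ and the monotonicity of the height then give almost sure convergence in Theorem \ref{thm:linear} (III). Without freezing, this is the theorem of Pittel \cite{Pit94}.

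\item[(2)] Linear growth enters the last proof only through the conclusions of Lemma \ref{lem:det} and the bound $S_k\ge k\,n^{-o(1)}$. Whenever these hold with some $\gamma>0$, the height divided by $\ln n$ tends in probability to $\gamma\,g^{-1}(1/\gamma)$.

\item[(3)] Discarding the first $n^\delta$ steps limits the argument to first-order asymptotics. It does not recover the sharp profile estimates of \cite{KKS}. One may ask whether, under a quantitative form of \eqref{eq:hyp}, the height has the correction term $-\frac{3}{2\ln f(c)}\ln\ln n$ suggested by \cite{PS22}.
\end{enumerate}

\end{document}
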